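\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}

\begin{document}

\title{Best $H^p$ approximation in Besov and Sobolev spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much smoothness a function on the unit circle passes on
to its best $L^p$ approximant from the Hardy space $H^p$, where
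$1<p<\infty$ and $p\ne2$. For $r,t\geq1$ and $s>\max\{0,1/r-1/p\}$, the
Besov space $B^s_{r,t}$ and the Triebel--Lizorkin space $F^s_{r,t}$ are
preserved if and only if
$$s<\frac2p+\frac1r.$$
This settles, in both scales, the $L^p$ form of the regularity problem of
Carleson and Jacobs. In particular the classes $\mathrm{Lip}(\alpha,p)$,
$0<\alpha\le1$, are preserved exactly when $\alpha<3/p$.
\end{abstract}
\maketitle

\section{\bf Introduction and statement of main result.}

Write $L^p$ for the Lebesgue space of the unit circle $\T$, and $H^p$ for
the Hardy space of the unit disk $\D$, viewed as a subspace of $L^p$. If
$1<p<\infty$, each $f\in L^p$ has a unique closest element $\cA_pf$ in $H^p$:
$$\|f-\cA_pf\|_p=\inf\big\{\|f-g\|_p\ :\ g\in H^p\big\}.$$
Put $q=p/(p-1)$. By duality \cite[Chapter 8]{Dur}, a function $g\in H^p$
equals $\cA_pf$ if and only if
\begin{equation}\label{dual}
|f-g|^{p-2}\,\overline{(f-g)}\in\zeta H^q,
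\end{equation}
where $\zeta$ is the variable on $\T$. The operator $\cA_2$ is the Riesz
projection, and the other $\cA_p$ are nonlinear. We use the standard
notation $B^s_{r,t}$ and $F^s_{r,t}$ for the Besov and Triebel--Lizorkin
spaces on $\T$ (see Appendix A). They include the H\"older--Zygmund classes
$\Lambda_s=B^s_{\infty,\infty}$ and, for $1<r<\infty$, the Sobolev spaces
$F^s_{r,2}$.

Carleson and Jacobs \cite{CJ} asked to what extent a function and its best
analytic approximant have the same regularity. For $p=\infty$ they proved
that a Dini continuous function has a continuous best approximant, and that
$\Lambda_\alpha$ is preserved for non-integer $\alpha>0$. Peller and
Khrushchev \cite{PK} extended this to many other spaces by means of Hankel
operators; see \cite[Chapter 7]{Pel}. For $p=1$ we refer to Kahane's survey
\cite{Kah}. The conjecture that $\cA_p$ acts on classes of functions as the
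Riesz projection does is attributed to Carleson and Jacobs in \cite{BR}.

For $1<p<\infty$, $p\neq2$, some restriction is needed. Macintyre and
Rogosinski \cite{MR} solved the extremal problem for rational $f$, and their
solution contains factors $(1-\bar a\zeta)^{2/p}$ with $|a|\le1$. The problem
is thus to find the exact range in which no smoothness is lost. Two general
methods are available.
\begin{itemize}
\item[1.] Shapiro \cite{Sha} used uniform convexity to estimate the $L^p$
modulus of continuity of the closest element in any translation invariant
subspace; see \cite{KMS} for Bergman spaces. If $f\in\mathrm{Lip}(\alpha,p)$,
that is, if this modulus is $O(y^\alpha)$, the closest element belongs to a
class with a smaller exponent. A loss does occur for general subspaces, and
the method leaves open what happens for $H^p$.
\item[2.] One can work directly with \eqref{dual}. This gives higher
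integrability of the extremal functions \cite{BR,Fer}, and H\"older smoothness
of $|f-\cA_pf|^p$ for smooth $f$ \cite{BR}. To recover $\cA_pf$ one must then
extract a root and restore an argument. Both steps can lose smoothness at the
zeros of $f-\cA_pf$.
\end{itemize}
The operator $\cA_p$ is also the subject of a two-page note by Carleson
\cite{Car}. We have not been able to consult it, and our statements about
H\"older and Dini classes may partly overlap with it. We know of no earlier
description of the Sobolev or Besov spaces preserved by $\cA_p$.

Throughout the paper $X$ stands for $B^s_{r,t}$ or $F^s_{r,t}$, where
\begin{equation}\label{range}
1\le r,t\le\infty,\qquad s>\max\Big\{0,\frac1r-\frac1p\Big\},
\end{equation}
and $r<\infty$ in the second case. The condition on $s$ gives
$X\subset L^p$, so that $\cA_p$ is defined on $X$. Our main result is the
following

\begin{thm}\label{main}
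Let $1<p<\infty$, $p\ne2$, and assume \eqref{range}. Then $\cA_pX\subset X$
if and only if
\begin{equation}\label{crit}
s<\frac2p+\frac1r.
\end{equation}
In this case $\|\cA_pf\|_X\le K\|f\|_X$, with $K$ independent of $f$.
\end{thm}

Thus $\mathrm{Lip}(\alpha,p)$, which is $B^\alpha_{p,\infty}$ for $\alpha<1$ and
$F^1_{p,2}$ for $\alpha=1$, is preserved exactly when $\alpha<3/p$. The class
$\Lambda_\alpha$ is preserved exactly when $\alpha<2/p$, and the Sobolev space
$W^{1,2}$ is preserved for every $1<p<\infty$. At the two ends of the H\"older
scale we prove

\begin{thm}\label{ends}
Let $1<p<\infty$.
\begin{itemize}
\item[$1.$] If $f$ is Dini continuous, then $\cA_pf$ is continuous.
\item[$2.$] If $f\in\Lambda_\alpha$ for some $\alpha>2/p$, then
$\cA_pf\in\Lambda_{2/p}$.
\item[$3.$] The operator $\cA_p$ is bounded on $BMO$ and preserves $VMO$.
\end{itemize}
\end{thm}

The proof compares $f-\cA_pf$, on each arc, with an extremal function of
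Macintyre--Rogosinski type, and follows the zeros of these functions from one
scale to the next. Comparison followed by iteration is Campanato's scheme from
elliptic regularity theory. It has been used for the $p$-Laplacian to obtain
$BMO$ estimates \cite{DKS}, and Besov and Triebel--Lizorkin estimates
\cite{BDW}.

\section{\bf Other results and proof of Theorem \ref{main}.}

We substitute $\zeta=e^{iz}$. Functions on $\T$ become $2\pi$-periodic
functions on $\R$, and analytic functions live on the upper half-plane $\C_+$.
Derivatives are taken with respect to $z$. Fix $f\in L^p\setminus H^p$ and set
$$g=\cA_pf,\qquad \psi=f-g,\qquad h=|\psi|^{p-2}\bar\psi,\qquad
w=\psi h=|\psi|^p.$$
Fix integers $m\ge1$ and $L\ge2$, and let $k$ be the least integer with
$2k-1>mp$. The letters $C,c$ denote positive constants that depend only on $p$
and $m$, while $C_L$ may also depend on $L$. Constants implicit in $\lesssim$
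may depend on all the parameters. Put
$$d\mu=\frac{dx}{(1+x^2)^k},\qquad d\nu=(1+x^2)^{(k-1)/q}d\mu,\qquad
d\sigma=\frac{dx}{\pi(1+x^2)},$$
$$\chi(v)=\frac{v}{1+v^p},\qquad\kappa=\frac{\min\{1,p-1\}}{\max\{2,p\}},\qquad
W_L=[0,1]+i\Big[\frac1{2L},1\Big].$$

Let $\cI_n$ be the partition of $I_0=[0,2\pi)$ into $L^n$ equal intervals
$I=[x_I,x_I+|I|)$, and let $\cI=\bigcup_{n\geq0}\cI_n$. The \emph{children} of
$I\in\cI_n$ are its subintervals in $\cI_{n+1}$. Let $\mu_I,\nu_I,\sigma_I$ be
the images of $\mu,\nu,\sigma$ under $\tau_I(z)=x_I+|I|z$. Let $P_I$ be the
polynomial of degree less than $m$ such that $\int_I(f-P_I)x^jdx=0$ for
$0\le j<m$. We define
\begin{gather*}
\eps(I)=\|f-P_I\|_{L^p(\mu_I)},\qquad \eta(I)=\|f-P_I\|_{L^1(\nu_I)},\qquad
M(I)=\|\psi\|_{L^p(\mu_I)},\\
\theta(I)=\int\chi\Big(\frac{|\psi|}{M(I)}\Big)d\sigma_I,\qquad
D(I)=|I|^m\sup_{\tau_I(W_L)}|g^{(m)}|.
\end{gather*}
Then $\theta\le1$, and $\eta\le C\eps$ by H\"older's inequality. Since
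$\|\psi\|_p\le\|f\|_p$, we also have $M(I_0)+D(I_0)\le C_L\|f\|_p$.

In Section 3.2 we define a family $\cS\subset\cI$ of \emph{singular} intervals
and prove

\begin{thm}\label{sing}
We have $\theta\ge c$ on $\cS$. Let $J\in\cS$ be a child of $I$.
\begin{itemize}
\item[$1.$] If $I\notin\cS$, then $M(J)\le C_L\,\eps(I)$.
\item[$2.$] If $I\in\cS$, then $M(J)\le CL^{-2/p}M(I)$, and $I$ has at most $C$
singular children.
\end{itemize}
\end{thm}

The two assertions in part 2 account for the terms $2/p$ and $1/r$ in
\eqref{crit}. Set
$$R(I)=\begin{cases}M(I),&I\in\cS,\\
M(I)\min\{1,\eps(I)/M(I)\}^{1+\kappa},&I\notin\cS.\end{cases}$$
Section 3.3 contains the proof of

\begin{thm}\label{decay}
If $J$ is a child of $I$, then
$$D(J)\le CL^{-m}D(I)+C_L\big(\eta(J)+\theta(J)R(J)\big).$$
\end{thm}

We also need two propositions, proved in Sections 3.4 and 4.1.

\begin{prop}\label{pack}
Let $s>0$, $1\le r<\infty$ and $\lambda(I)=|I|^{-s}M(I)$. For every family
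$\cG\subset\cI$,
$$\Big\|\sum_{I\in\cG}\theta(I)\lambda(I)\one_I\Big\|_r\lesssim
\Big\|\sup_{I\in\cG}\lambda(I)\one_I\Big\|_r.$$
\end{prop}

\begin{prop}\label{examples}
If $p\ne2$ and $s\ge2/p+1/r$, there is $f\in X$ with $\cA_pf\notin X$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{main}:}
Necessity is Proposition \ref{examples}. Assume \eqref{crit}, let
$f\in X\setminus H^p$, and take $m>s+1$. For a function $a\ge0$ on $\cI$ put
$$a_n=\sum_{I\in\cI_n}|I|^{-s}a(I)\one_I.$$
Let $[a]$ be the norm of $(a_n)$ in $\ell^t(L^r)$ if $X=B^s_{r,t}$, and in
$L^r(\ell^t)$ if $X=F^s_{r,t}$. Let $S=M$ on $\cS$ and $S=0$ elsewhere. For
$I\in\cS\cap\cI_n$, Theorem \ref{sing} gives
$\|S_{n+1}\one_I\|_r\le CL^{s-2/p-1/r}\|S_n\one_I\|_r$. We fix $L$ so large that
\begin{equation}\label{half}
\|S_{n+1}\one_I\|_r\le\tfrac12\|S_n\one_I\|_r\qquad(I\in\cS\cap\cI_n),
\end{equation}
and that $CL^{s-m}\le1/2$ for the constant of Theorem \ref{decay}. That theorem
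then yields the pointwise inequality
$D_{n+1}\le\frac12D_n+C_L(\eta+\theta R)_{n+1}$. Iterating it and summing a
geometric series, we get
\begin{equation}\label{Dbound}
[D]\lesssim\|f\|_p+[\eta]+[\theta R].
\end{equation}
By Lemma \ref{norms}, $\|g\|_X\lesssim\|f\|_p+[D]$ and $[\eta]\lesssim\|f\|_X$.
It remains to prove that $[\theta R]\lesssim\|f\|_X$.

\emph{Case} 1: $X=B^s_{r,t}$. From \eqref{half} and Theorem \ref{sing}-1,
$$\|S_{n+1}\|_r\le\tfrac12\|S_n\|_r+C_LL^s\|\eps_n\|_r.$$
Since $R\le S+\eps$, it follows that
\begin{equation}\label{Sbound}
[S]+[\theta R]\lesssim\|f\|_p+[\eps].
\end{equation}
By Lemma \ref{norms} the right side is $\lesssim\|f\|_X$.

\emph{Case} 2: $X=F^s_{r,t}$. Let $N=\sup_n\eps_n$. Lemma \ref{norms} gives
$\|N\|_r\lesssim\|f\|_X$, so it is enough to show that
\begin{equation}\label{Fgoal}
\Big\|\sum_{I\in\cI}|I|^{-s}\theta(I)R(I)\one_I\Big\|_r\lesssim\|N\|_r+\|f\|_p.
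\end{equation}
Divide the nonsingular intervals with $\eps>0$ into the families
$$\cG^0=\{\eps>M\},\qquad\cG^l=\{2^{-l}<\eps/M\le2^{1-l}\}\quad(l\ge1).$$
For $I\in\cG^l$ we have $\lambda(I)\one_I\le2^lN$ and
$R(I)\le2^{(1-l)(1+\kappa)}M(I)$. By Proposition \ref{pack}, the contribution of
$\cG^l$ to \eqref{Fgoal} is $\lesssim2^{-l\kappa}\|N\|_r$, and we can sum over $l$.

Let $\cS_0$ consist of the singular intervals that have no singular parent.
For $I\in\cS_0$ we have $\lambda(I)\one_I\lesssim N+\|f\|_p$ and
$\theta(I)\ge c$, by Theorem \ref{sing}. Using \eqref{half} and then
Proposition \ref{pack}, we obtain
\begin{align*}
\Big\|\sup_{I\in\cS}\lambda(I)\one_I\Big\|_r^r
&\le\sum_{I\in\cS}\|\lambda(I)\one_I\|_r^r
\le2\sum_{I\in\cS_0}\|\lambda(I)\one_I\|_r^r\\
&\le2\Big\|\sum_{I\in\cS_0}\lambda(I)\one_I\Big\|_r^r
\lesssim(\|N\|_r+\|f\|_p)^r.
\end{align*}
Proposition \ref{pack} with $\cG=\cS$ now bounds the contribution of $\cS$.
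This proves \eqref{Fgoal} and the theorem. \qed

\section{\bf Local structure of the error function.}

For $1\le a<\infty$ let $H^a_\mu$ be the space of functions $G$ on $\C_+$ such
that $(z+i)^{-2k/a}G\in H^a(\C_+)$. It is a closed subspace of $L^a(\mu)$,
its elements belong to the Smirnov class, and
$H^p_\mu\cdot H^q_\mu\subset H^1_\mu$. For $I\in\cI$, both
$(P_I-g)\circ\tau_I\in H^p_\mu$ and $h\circ\tau_I\in H^q_\mu$ hold, by
periodicity, \eqref{dual} and the choice of $k$. We often use the equivalence
of all norms on polynomials of bounded degree.

\subsection{Some technical lemmas}

For $a,b\in\C$ put $H(a)=|a|^{p-2}\bar a$ and
$E(a,b)=(|a|+|b|)^{p-2}|a-b|^2$, with $H(0)=E(0,0)=0$. We recall the standard
inequalities
\begin{equation}\label{mono}
\begin{gathered}
\re\big[(H(a)-H(b))(a-b)\big]\ge cE(a,b),\\
|H(a)-H(b)|\le C(|a|+|b|)^{p-2}|a-b|.
\end{gathered}
\end{equation}

\begin{lem}\label{taylor}
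For all $a,b\in\C$,
$$\Big|H(a)b-\Big(\frac p2-1\Big)aH(b)-\frac p2\,\overline{aH(b)}+(p-2)|b|^p\Big|
\le CE(a,b).$$
\end{lem}

\begin{proof}
The case $b=0$ is trivial. Both sides are multiplied by $|\gamma|^p$ when $a$
and $b$ are multiplied by $\gamma\in\C$, so we may take $b=1$, $a=1+v$. For
$|v|\le1/2$ the claim is Taylor's formula
$H(1+v)=1+(\frac p2-1)v+\frac p2\bar v+O(|v|^2)$. For $|v|>1/2$ the left side is
at most $C(1+|a|)^p\le CE(a,1)$.
\end{proof}

\begin{lem}\label{cauchy}
Let $\Phi,\Psi\in H^1_\mu$. There is a polynomial $Q$ of degree less than $2k$
such that
$$\Phi(z)=Q(z)+\frac{(1+z^2)^k}{2\pi i}\int
\frac{\Phi(x)-\overline{\Psi(x)}}{x-z}\,d\mu(x)\qquad(z\in\C_+).$$
\end{lem}

\begin{proof}
Let $z\ne i$. By the residue formula in $H^1(\C_+)$, the difference between
$\frac1{2\pi i}\int\Phi(x)(x-z)^{-1}d\mu$ and $\Phi(z)(1+z^2)^{-k}$ is the
residue at $x=i$. This is a fixed linear combination of $(z-i)^{-j}$,
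$1\le j\le k$. Likewise the conjugate of $\int\Psi(x)(x-\bar z)^{-1}d\mu$ is a
fixed linear combination of $(z+i)^{-j}$, $1\le j\le k$. Multiply by
$(1+z^2)^k$.
\end{proof}

In the next three lemmas $I\in\cI$ is fixed. We compose all functions with
$\tau_I$, divide $f$ by $M(I)$, keep the same letters, and omit $I$ from the
notation. With $G=P_I-g$ and $u=f-P_I$ we then have
\begin{equation}\label{local}
\begin{gathered}
\psi=G+u,\qquad G\in H^p_\mu,\qquad h=H(\psi)\in H^q_\mu,\qquad
\|\psi\|_{L^p(\mu)}=1,\\
\|u\|_{L^p(\mu)}=\eps,\qquad\|u\|_{L^1(\nu)}=\eta,\qquad
\int\chi(|\psi|)\,d\sigma=\theta.
\end{gathered}
\end{equation}
Note that $G^{(m)}=-g^{(m)}$.

\begin{lem}\label{crude}
In the situation \eqref{local}, $\sup_{W_L}|G^{(m)}|\le C_L(\eta+\theta)$.
\end{lem}

\begin{proof}
Let $a=1/(2k)$ and $b=a/(1+a)$. H\"older's inequality gives
$\|F\|_{L^a(\sigma)}\le C\|F\|_{L^1(\mu)}$ for every $F$. Hence
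$\int|u|^bd\sigma\le C\eta^b$, and
$$\int|\psi|^bd\sigma=\int\chi(|\psi|)^b(1+|\psi|^p)^bd\sigma
\le\theta^b\Big(\int(1+|\psi|^p)^ad\sigma\Big)^{1-b}\le C\theta^b.$$
As $G$ is in the Smirnov class, $|G|^b$ is majorized by the Poisson integral of
its boundary values. So $|G|\le C_L(\eta+\theta)$ on the $1/(4L)$-neighborhood
of $W_L$. Cauchy's inequalities finish the proof.
\end{proof}

\begin{lem}\label{model}
There is $\delta_0=\delta_0(p,m)\in(0,1)$ with the following property. If
\eqref{local} holds and $\eps<\delta_0$, there exist $h_0\in H^q_\mu$ and
polynomials $w_0$, $Q$, with $\deg w_0\le2k-2$ and $\deg Q<2k$, such that
\begin{itemize}
\item[$1.$] $w_0\ge0$ on $\R$ and
$\|w-w_0\|_{L^1(\mu)}\le C\eps^\kappa\le1/2$;
\item[$2.$] if $w_0(z)=A\prod_j(z-a_j)(z-\bar a_j)$ with $\im a_j\ge0$, then
\begin{equation}\label{factor}
h_0(z)=A'\prod_{j\in Z}\frac{z-a_j}{z-\bar a_j}\prod_j(z-\bar a_j)^{2/q},
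\end{equation}
where $Z$ is a set of indices and $|A'|=A^{1/q}$;
\item[$3.$] $|G(z)h_0(z)-Q(z)|\le C(\eta+\eps^{1+\kappa})/\im z$ for
$z\in\C_+$, $|z|\le2$.
\end{itemize}
Moreover $\theta\ge c$.
\end{lem}

\begin{proof}
Let $\Theta(z)=(z-i)^k(z+i)^{-k}$, so that $\Theta\,d\mu=(x+i)^{-2k}dx$. The
annihilator of $H^p(\C_+)$ in $L^q(\R)$ is $H^q(\C_+)$. Therefore the
annihilator of $\Theta H^p_\mu$ in $L^q(\mu)$, for the bilinear pairing, is
$H^q_\mu$.

Let $\psi_0$ be the element of least norm in $G+\Theta H^p_\mu$. Then
$\|\psi_0\|_{L^p(\mu)}\le2$, and $h_0=H(\psi_0)$ annihilates $\Theta H^p_\mu$.
Thus $h_0\in H^q_\mu$, and $w_0=\psi_0h_0\in H^1_\mu$ equals $|\psi_0|^p$ on
$\R$. Lemma \ref{cauchy} with $\Phi=\Psi=w_0$ shows that $w_0$ is a polynomial.
Its degree is at most $2k-2$, since $w_0\in L^1(\mu)$.

Both $h$ and $h_0$ annihilate $G-\psi_0$. By \eqref{mono},
\begin{equation}\label{energy}
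\begin{split}
c\int E(\psi,\psi_0)\,d\mu&\le\re\int(h-h_0)(\psi-\psi_0)\,d\mu\\
&=\re\int(h-h_0)u\,d\mu\le\eps\|h-h_0\|_{L^q(\mu)}\le C\eps.
\end{split}
\end{equation}
It follows that $\|\psi-\psi_0\|_{L^p(\mu)}\le C\eps^{1/\max\{2,p\}}$. For
$p\geq2$ this uses $|a-b|^p\le E(a,b)$, and for $p<2$ H\"older's inequality.
From this and \eqref{mono} we get
$$\|w-w_0\|_{L^1(\mu)}+\|h-h_0\|_{L^q(\mu)}\le C\eps^\kappa,$$
which proves assertion 1 for small $\delta_0$. Returning to \eqref{energy}, we
also get
\begin{equation}\label{energy2}
\int E(\psi,\psi_0)\,d\mu\le C\eps^{1+\kappa}.
\end{equation}

The polynomial $w_0$ is not zero. The inner factor of $h_0$ divides that of
$w_0=\psi_0h_0$, which is a finite Blaschke product. The outer factor of $h_0$
has modulus $w_0^{1/q}$ on $\R$. This gives \eqref{factor}, which is the
classical formula of \cite{MR}.

For assertion 3, set $\Phi=Gh_0$ and
$$\Psi=\frac2p\Big(h\psi_0-\Big(\frac p2-1\Big)Gh_0+(p-2)w_0\Big).$$
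These functions belong to $H^1_\mu$. Lemma \ref{taylor} with $a=\psi=G+u$ and
$b=\psi_0$ gives
$$|\Phi-\bar\Psi|\le CE(\psi,\psi_0)+C|uh_0|\qquad\text{a.e. on }\R.$$
Here $|h_0|=w_0^{1/q}\le C(1+x^2)^{(k-1)/q}$. By \eqref{energy2},
$\|\Phi-\bar\Psi\|_{L^1(\mu)}\le C(\eta+\eps^{1+\kappa})$, and Lemma
\ref{cauchy} applies.

Finally, $\sup_{[0,1]}w_0\ge c$ and $\sup_{[0,1]}(w_0+|w_0'|)\le C$. Hence
$c\le w_0\le C$ on a subinterval of $[0,1]$ of length $c$. If $\delta_0$ is
small, assertion 1 and Chebyshev's inequality give $c/2\le w\le2C$ on at least
half of this subinterval. So $\theta$ is bounded below.
\end{proof}

\begin{lem}\label{regular}
Suppose that the polynomial $w_0$ of Lemma \ref{model} has no zero in the disk
$|z|\le4$, and let $W=[0,1]+i[1/2,1]$. Then
$$\sup_{W_L}|G^{(m)}|\le C\sup_W|G^{(m)}|+C_L(\eta+\eps^{1+\kappa}).$$
\end{lem}

\begin{proof}
By \eqref{factor}, $h_0$ continues analytically and without zeros to the disk
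$|z|<4$. For $|z|\le2$ the numbers $|z-a_j|/|a_j|$ and $|z-\bar a_j|/|a_j|$ lie
in $[1/2,3/2]$. Since $\|w_0\|_{L^1(\mu)}\in[1/2,3/2]$, it follows that $|w_0|$
and $|h_0|$ lie between $c$ and $C$ for $|z|\le2$.

Put $G_0=Q/h_0$. By \eqref{factor}, $w_0h_0'/h_0$ is a polynomial of degree less
than $2k$. By induction on the order of the derivative,
$$G_0^{(m)}=\frac{Q_m}{h_0w_0^m},$$
where $Q_m$ is a polynomial of degree at most $2k(m+1)$. Comparing two norms of
$Q_m$, we obtain
$$\sup_{|z|\le2}|G_0^{(m)}|\le C\sup_W|G_0^{(m)}|.$$
For $z\in W_L$ we apply Lemma \ref{model}-3 and Cauchy's inequalities on the disk
with center $z$ and radius $\frac12\im z$. This gives
$|G^{(m)}-G_0^{(m)}|\le C_L(\eta+\eps^{1+\kappa})$ on $W_L\supset W$, and the
lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{sing}}

We return to the original coordinates. A number $\delta\in(0,\delta_0)$,
depending only on $p,m,L$, will be chosen below. Call $I$ \emph{rough} if
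$\eps(I)\ge\delta M(I)$. For any other $I$, take $w_0$ from Lemma \ref{model} and
set $w_I=M(I)^p\,w_0\circ\tau_I^{-1}$. Then $\theta(I)\ge c$ and
\begin{equation}\label{close}
\|w-w_I\|_{L^1(\mu_I)}\le C\eps(I)^\kappa M(I)^{p-\kappa}\le\tfrac12M(I)^p.
\end{equation}
We say that $I$ is \emph{singular} if it is not rough and $w_I$ has a zero in
$$\Delta_I=\{z\in\C\ :\ |z-x_I|\le4|I|\}.$$

Let $J$ be a singular child of $I$. Comparing densities we see that
$\mu_J\le CL\mu_I$, so $M(J)^p\le CLM(I)^p$. If $I$ is rough, this gives
$M(J)\le(CL)^{1/p}\delta^{-1}\eps(I)$. It remains to show that if $I$ is not
rough, then it is singular and assertion 2 holds.

There is a constant $A_L$, independent of $\delta$, such that
$\|P\|_{L^1(\mu_I)}\le A_L\|P\|_{L^1(\mu_J)}$ for all polynomials $P$ of degree
at most $2k-2$. By \eqref{close} for $I$ and for $J$,
\begin{equation}\label{compare}
\|w_I-w_J\|_{L^1(\mu_J)}\le CL\delta^\kappa M(I)^p
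\le\gamma\|w_I\|_{L^1(\mu_J)},\qquad\gamma=2CLA_L\delta^\kappa.
\end{equation}
Suppose that $w_I$ has no zero $a$ with
\begin{equation}\label{zero}
|a-x_J|\le5|J|.
\end{equation}
The modulus of each linear factor of $w_I$ then varies by a factor of at most
$9$ on $\Delta_J$. Hence $|w_I|\ge c\|w_I\|_{L^1(\mu_J)}$ on $\Delta_J$. But at a
zero of $w_J$ in $\Delta_J$, \eqref{compare} gives
$|w_I|\le C\gamma\|w_I\|_{L^1(\mu_J)}$. We fix $\delta$ so small that these two
bounds are incompatible and $\gamma\le1$.

So $w_I$ has a zero $a$ satisfying \eqref{zero}. Since
$|a-x_I|\le|I|+5|I|/L<4|I|$, the interval $I$ is singular. A given zero satisfies
\eqref{zero} for at most $11$ children, so $I$ has at most $22k$ singular
children. Also, by \eqref{close} and \eqref{compare},
$$M(J)^p\le2\|w_J\|_{L^1(\mu_J)}\le4\|w_I\|_{L^1(\mu_J)}.$$
To estimate the last norm, rescale so that $I=[0,1)$ and $M(I)=1$. As $w_I\ge0$
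on $\R$, we can write $w_I(x)=|x-a|^2V(x)$ with a polynomial $V$ of degree at
most $2k-4$. The coefficients of $V$ are bounded by $C$, because $|a|\le4$. Thus
$$\int w_I\Big(x_J+\frac xL\Big)d\mu(x)\le\frac C{L^2}\int(5+|x|)^{2k-2}d\mu(x)
\le\frac C{L^2}.$$
Hence $M(J)\le CL^{-2/p}M(I)$, as required. \qed

\subsection{Proof of Theorem \ref{decay}}

Suppose first that $J$ is rough or singular. Then
$M(J)\le\delta^{-1-\kappa}R(J)$, and Lemma \ref{crude} gives
$$D(J)\le C_L\big(\eta(J)+\theta(J)M(J)\big)\le C_L\big(\eta(J)+\theta(J)R(J)\big).$$
Otherwise Lemma \ref{regular} applies to $J$, and
$$D(J)\le C|J|^m\sup_{\tau_J(W)}|g^{(m)}|+C_L\big(\eta(J)+R(J)\big).$$
The first term is at most $CL^{-m}D(I)$, because
$\tau_J(W)\subset\tau_I(W_L)$. Since $\theta(J)\ge c$ in this case, the theorem
follows. \qed

\subsection{Proof of Proposition \ref{pack}}

For $j\in\mathbb Z$ let $\cG_j$ be the set of $J\in\cG$ with
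$2^j\le\lambda(J)<2^{j+1}$, and let $E_j$ be the union of these intervals. We
claim that
\begin{equation}\label{carleson}
\sum_{J\in\cG_j,\ J\subset I}\theta(J)|J|\lesssim|I|\qquad(I\in\cI).
\end{equation}
Put $K_J(x)=(1+|x-x_J|^2/|J|^2)^{-1}$. For $J\in\cG_j$,
$$\theta(J)|J|\le C\int\chi\Big(\frac{|\psi(x)|}{2^j|J|^s}\Big)K_J(x)\,dx.$$
The sum of the $K_J$ over all $J\subset I$ of one generation is at most $CK_I$.
Since $\chi(v)\le\min\{v,v^{1-p}\}$ and $s>0$, we have
$\sum_n\chi(vL^{ns})\lesssim1$ uniformly in $v\ge0$. The sum in \eqref{carleson}
is therefore $\lesssim\int K_I\,dx=\pi|I|$.

Let $v\ge0$ belong to $L^{r'}(I_0)$, where $r'=r/(r-1)\in(1,\infty]$. Write $v_J$
for its mean on $J$, and $v^*=\sup_{J\in\cI}v_J\one_J$. For $y>0$ apply
\eqref{carleson} to the maximal intervals $J\in\cG_j$ with $v_J>y$. They are
disjoint and lie in $E_j\cap\{v^*>y\}$. Integration in $y$ gives
$$\sum_{J\in\cG_j}\theta(J)|J|\,v_J\lesssim\int_{E_j}v^*dx.$$
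Let $\lambda^*=\sup_{J\in\cG}\lambda(J)\one_J$. Then
$\sum_j2^j\one_{E_j}\le2\lambda^*$, and by the maximal theorem
$$\int v\sum_{J\in\cG}\theta(J)\lambda(J)\one_J\,dx\lesssim\int\lambda^*v^*dx
\lesssim\|\lambda^*\|_r\|v\|_{r'}.$$
The proposition follows by duality. \qed

\section{\bf Sharpness and endpoint results.}

\subsection{Proof of Proposition \ref{examples}}

The number $\beta=2/p\in(0,2)$ is not an integer. Let
$\ell(\zeta)=\log(6/(1-\zeta))$, so that $\re\ell>1$ and $|\im\ell|\le\pi/2$. For
$d\in\{0,1\}$ put $U=(1-\zeta)^\beta\ell^d$, and let $U_1$ be its Taylor
polynomial of degree one at $\zeta=0$. Define on $\T$
$$\psi=\bar\zeta^2(1-\zeta)^\beta\big(|\ell|^p\ell^{1-p}\big)^d,\qquad
g_d=\bar\zeta^2(U_1-U),\qquad f_d=g_d+\psi.$$
Then $g_d\in H^\infty$. Since $|1-\zeta|^2=-\bar\zeta(1-\zeta)^2$,
$$|\psi|^p/\psi=-\zeta(1-\zeta)^{2-\beta}\ell^{(p-1)d}\in\zeta H^\infty.$$
By \eqref{dual}, $\cA_pf_d=g_d$. Let $m>s+1$. As $\beta$ is not an integer,
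\begin{equation}\label{blow}
|g_d^{(m)}(z)|\asymp|z|^{\beta-m}\big(\log(1/|z|)\big)^d
\qquad(z\to0,\ z\in\C_+).
\end{equation}

The function $f_0$ is a trigonometric polynomial. For small $y$ and $|x|$,
\eqref{blow} gives
$$y^{m-s}\|g_d^{(m)}(\cdot+iy)\|_r\gtrsim y^{\beta+1/r-s}\big(\log(1/y)\big)^d,
\qquad\big\|y^{m-s}g_0^{(m)}(x+iy)\big\|_{L^t(dy/y)}\gtrsim|x|^{\beta-s}.$$
By \eqref{poisson} and the assumption $s\ge\beta+1/r$, we have $g_0\notin X$
unless $X=B^{\beta+1/r}_{r,\infty}$. In the remaining case $g_1\notin X$, and we
check that $f_1\in X$. We have
$$f_1=\bar\zeta^2U_1+v,\qquad v=\bar\zeta^2(1-\zeta)^\beta\,\Gamma(\ell),\qquad
\Gamma(a)=|a|^pa^{1-p}-a.$$
The function $\Gamma$ is smooth and positively homogeneous of degree one in the
right half-plane, and it vanishes on the positive axis. So $\Gamma$ and each of
its derivatives are bounded on the half-strip $\re a\geq1$, $|\im a|\le\pi/2$. By
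the chain rule, $|v^{(j)}(x)|\lesssim|x|^{\beta-j}$ for $0<|x|\le\pi$ and
$0\le j\le m$. The $m$-th difference of $v$ with small step $y$ is thus
$O(y^\beta)$ for $|x|\le2my$, and $O(y^m|x|^{\beta-m})$ for $2my<|x|\le\pi$. Its
$L^r$ norm is $O(y^{\beta+1/r})$, which means that
$v\in B^{\beta+1/r}_{r,\infty}$. \qed

\subsection{Proof of Theorem \ref{ends}}

We may assume that $f\notin H^p$.

1. Let $\omega$ be the modulus of continuity of $f$, and take $m=1$. By
\eqref{tails} and the inequality $\omega(2^jy)\le2^j\omega(y)$, we have
$\eps(I)\le C\omega(|I|)$. The proofs of \eqref{Dbound} and \eqref{Sbound} only
require $s<\min\{m,2/p+1/r\}$. We use them with $s=0$, $r=\infty$, $t=1$, and get
$$\int_0^1\sup_x|g'(x+iy)|\,dy\lesssim\sum_n\max_{\cI_n}D
\lesssim\|f\|_p+\sum_n\omega(2\pi L^{-n})<\infty.$$
Hence $g(x+iy)$ converges uniformly as $y\to0$.

2. Here implicit constants may depend on $f$. Take $m>\alpha+1$, so that
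$\eps(I)\lesssim|I|^\alpha$ by Lemma \ref{norms}. Choose $0<s<2/p$ such that
$$\rho:=\alpha\kappa+s(p-\kappa)-2>0.$$
Take $L$ large enough for the proof of Theorem \ref{main} with $X=\Lambda_s$, and
such that $CL^{2/p-m}\le1/2$ in Theorem \ref{decay}. By \eqref{Sbound},
$M(I)\lesssim|I|^s$ on $\cS$. So \eqref{close} gives
$$\|w-w_I\|_{L^1(\mu_I)}\lesssim|I|^{2+\rho}\qquad(I\in\cS).$$
For $I\in\cS$ put $T(I)=\sup_{\Delta_I}|w_I''|$. If $I$ has no singular parent,
then $T(I)\lesssim|I|^{-2}M(I)^p\lesssim1$ by Theorem \ref{sing}-1. If $J$ is a
singular child of a singular $I$, then $\Delta_J\subset\Delta_I$, and
$$T(J)-T(I)\le\sup_{\Delta_J}|w_J''-w_I''|
\lesssim|J|^{-2}\|w_J-w_I\|_{L^1(\mu_J)}\lesssim|I|^\rho.$$
Summing along chains, we see that $T$ is bounded on $\cS$. For $I\in\cS$ the
polynomial $w_I$ has two zeros $a,\bar a$ in $\Delta_I$, counted with
multiplicity. Hence $|w_I(z)|\le\frac12T(I)|z-a||z-\bar a|$ on $\Delta_I$, and
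$$M(I)^p\le C\sup_{\Delta_I}|w_I|\lesssim|I|^2.$$
It follows that $\eta(I)+R(I)\lesssim|I|^{2/p}$ for all $I\in\cI$. Iterating
Theorem \ref{decay} we get $D(I)\lesssim|I|^{2/p}$, that is, $g\in\Lambda_{2/p}$.

3. We work in the disk. Let $a\in\D$, let $\sigma_a$ be harmonic measure at $a$,
and extend $f$ and $\psi$ to $\D$ by Poisson integrals. Put $u=f-f(a)$ and
$v=\psi-\psi(a)$, so that $g-g(a)=u-v$. The function $(h-H(\psi(a)))(g-g(a))$
belongs to $H^1$ and vanishes at $a$, so its $\sigma_a$-integral is zero. With
$\varphi(y)=(|\psi(a)|+y)^{p-2}y^2$, inequalities \eqref{mono} give
$$\int\varphi(|v|)\,d\sigma_a\le C\int\frac{\varphi(|v|)}{|v|}\,|u|\,d\sigma_a.$$
The function $\varphi(y)/y$ increases, and
$\varphi(\gamma y)\le\gamma^{b}\varphi(y)$ for $\gamma\ge1$, where
$b=\max\{2,p\}$. Splitting the last integral according to whether
$|u|\le|v|/(2C)$, we obtain
$\int\varphi(|v|)\,d\sigma_a\le C\int\varphi(|u|)\,d\sigma_a$. Let
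$y=\|u\|_{L^b(\sigma_a)}$. Then $\int\varphi(|u|)\,d\sigma_a\le2\varphi(y)$ and
$|v|/y\le1+\varphi(|v|)/\varphi(y)$. Therefore
$$\int|g-g(a)|\,d\sigma_a\le C\Big(\int|f-f(a)|^b\,d\sigma_a\Big)^{1/b}.$$
By the John--Nirenberg theorem the right side is at most $C\|f\|_{BMO}$, and it
tends to zero as $|a|\to1$ if $f\in VMO$. The same two properties of the left
side characterize $BMO$ and $VMO$ \cite[Chapter VI]{Gar}. \qed

\section{\bf Appendix A. Equivalent norms in $X$.}

For a function $F$ on $I_0\times(0,1)$ write
$$\langle F\rangle_{B^s_{r,t}}=\Big\|y^{-s}\|F(x,y)\|_{L^r(dx)}\Big\|_{L^t(dy/y)},
\qquad
\langle F\rangle_{F^s_{r,t}}=\Big\|\,\|y^{-s}F(x,y)\|_{L^t(dy/y)}\Big\|_{L^r(dx)}.$$
The local oscillations of $f$ are
$$\osc_a(x,y)=\inf_{\deg P<m}\Big(\frac1{2y}\int_{x-y}^{x+y}|f-P|^a\Big)^{1/a}.$$
Let $1\le r,t\le\infty$, $s>0$ and $m>s+1$. We use two standard theorems. First,
for analytic $g$,
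\begin{equation}\label{poisson}
\|g\|_X\asymp|\hat g(0)|+\big\langle y^mg^{(m)}(x+iy)\big\rangle_X;
\end{equation}
see \cite{Osw} and \cite[2.6.4]{Tri}. Second, let $1\le a<\infty$ and
$s>1/r-1/a$, and in the Triebel--Lizorkin case let also $s>1/t-1/a$. Then
\begin{equation}\label{osc}
\|f\|_a+\langle\osc_a\rangle_X\lesssim\|f\|_X.
\end{equation}
This is \cite[Theorem 3.5.1]{Tri}, applied to $f$ times a smooth cutoff. In the
notation of Section 2 we deduce

\begin{lem}\label{norms}
Assume \eqref{range} and $m>s+1$. Then $\|g\|_X\lesssim\|f\|_p+[D]$ and
$[\eta]\lesssim\|f\|_X$. Moreover $[\eps]\lesssim\|f\|_X$ if $X=B^s_{r,t}$, and
$\|\sup_n\eps_n\|_r\lesssim\|f\|_X$ if $X=F^s_{r,t}$.
\end{lem}

\begin{proof}
For $x\in I$ and $|I|/L\le y\le|I|$ we have $y^m|g^{(m)}(x+iy)|\le D(I)$. Since
$\|g\|_p\le2\|f\|_p$, the first bound follows from \eqref{poisson}.

Let $b=(2k-1)/p>m$. We claim that, for any $m\ge1$ and $x\in I$,
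\begin{equation}\label{tails}
\eps(I)\le C\sum_{j\ge0}2^{-jb}\osc_p(x,2^j|I|),\qquad
\eta(I)\le C\sum_{j\ge0}2^{-jb}\osc_1(x,2^j|I|).
\end{equation}
Let $a\in\{1,p\}$. Put $Y_j=[x-2^j|I|,x+2^j|I|]$ and $o_j=\osc_a(x,2^j|I|)$, and
let $P_j$ attain this infimum. Put $P_{-1}=P_I$. The projection that defines
$P_I$ is bounded on $L^1(I)$ and fixes $P_0$. Together with the triangle
inequality this gives $\sup_{Y_l}|P_l-P_{l-1}|\le Co_l$ for all $l\ge0$. These
polynomials have degree less than $m$, so
$$\Big(\frac1{|Y_j|}\int_{Y_j}|f-P_I|^a\Big)^{1/a}
\le C\sum_{l=0}^j2^{(j-l)(m-1)}o_l.$$
The densities of $\mu_I$ and $\nu_I$ are bounded by
$C\sum_j2^{-jbp}\one_{Y_j}/|Y_j|$ and $C\sum_j2^{-jb}\one_{Y_j}/|Y_j|$
respectively. Summing over $j$ we obtain \eqref{tails}.

We have $\osc_a(x,y)\le2\osc_a(x,y')$ for $y\le y'\le2y$, and
$\osc_a(x,y)\le C\|f\|_p$ for $y\ge1/2$. So the $j$-th term of the second sum in
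\eqref{tails} contributes
$\lesssim2^{j(s-b)}(\|f\|_p+\langle\osc_1\rangle_X)$ to $[\eta]$. The same holds
for $[\eps]$, with $\osc_p$. As $b>s$, the series converge. It remains to apply
\eqref{osc} with $a=1$ for $\eta$, and with $a=p$ for $\eps$. In the
Triebel--Lizorkin case the latter application is made in
$F^s_{r,\infty}\supset X$.
\end{proof}

\end{document}
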